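\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Pz}{\mathcal{P}_\zeta}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dv}{\operatorname{div}}

\title{Schr\"odinger field theory for general single field inflation:\\
In-In formalism to all orders and $n$-point functions at long distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sum the tree-level in-in expansion of general single field inflation at long
distance, using the Schr\"odinger picture in the decoupling limit. We prove that
the connected $n$-point function of the curvature perturbation in a region of
size $L$ equals $\kappa_n\ln L+O(1)$, and we obtain every $\kappa_n$, for an
arbitrary kinetic Lagrangian, from one explicit integral. The $\kappa_n$ are the
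Kramers--Moyal coefficients of stochastic inflation, previously computed for
$n\le3$. Their generating series converges and corresponds to an exact saddle
point of the wave functional. In models with subluminal sound, this saddle point
exists and is locally stable up to and beyond the fluctuation which stops the
inflaton. The exponent of that fluctuation per e-fold lies between $2/(3\pi)$ and
$1/4$ times the growth rate of the de Sitter entropy, whatever the couplings, and
both constants are sharp.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Inflation predicts a probability distribution for the primordial curvature
perturbation $\zeta$. The cosmic microwave background and the large scale
structure test the center of this distribution, where a few correlation functions
are enough. Rare regions, such as those in which inflation lasts much longer than
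usual, belong to its tail and depend on correlation functions of every order.

For a general Lagrangian $P(X,\Phi)$ these functions have been computed one at a
time with the in-in formalism \cite{Maldacena,Weinberg}. The three-point function
is given in \cite{CHKS} and the four-point function in \cite{CHHSW,AMKT}. Results
at higher order exist for resonant potentials, where a single vertex dominates
\cite{LP}. With derivative interactions the exchange diagrams are as large as the
contact diagram, and their number grows quickly.

Rostami and Firouzjaee \cite{RF} formulated the in-in expansion in the
Schr\"odinger picture, and recovered the three-point function of these models at
first order in the interaction. The same picture is useful beyond perturbation
theory. Celoria et al.\ \cite{Celoria} studied the semiclassical wave functional
of a $\dot\zeta^4$ interaction by numerical and asymptotic methods, and resonant
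features were treated in \cite{Resonant}. Tails in DBI inflation were recently
discussed through a reduction to quantum mechanics \cite{GGP}.

The work closest to ours is that of Cohen, Green and Premkumar
\cite{CGP1,CGP2}. They showed that the distribution of $\zeta$ evolves with the
number of e-folds $N$ under the operator
$\sum_{n\ge2}\kappa_n(-\partial_\zeta)^n/n!$, where $\kappa_n$ (their $\gamma_n$)
multiplies the logarithm in the connected $n$-point function. They computed
$\kappa_3$. They also found that all $\kappa_n$ matter when $\zeta\sim N$, and
argued that this regime is governed by a saddle point which depends on the
complete Lagrangian. To our knowledge, neither the $\kappa_n$ with $n\ge4$ nor
this saddle point has been obtained for the interacting models.

Here we obtain both. Let $F(X)$ be the kinetic Lagrangian, normalized so that
$X=1$ and $F'=1$ on the background, and let $\sigma=8\pi^2M_{pl}^2\epsilon/H^2$.
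Define
\begin{equation}\label{Qintro}
Q(q)=q\left[1-\frac2\pi\int_1^{q^2}dX\,F''(X)\,(\rho-\arctan\rho)\right],
\qquad
\rho=\sqrt{\frac{q^2-X}{X-F'(X)^{-2}}}\;.
\end{equation}
Our main result is that, at tree level,
\begin{equation}\label{main}
\sum_{n\ge2}\kappa_n\frac{p^{\,n-1}}{(n-1)!}=1-q
\qquad\text{when}\qquad p=\sigma\,[1-Q(q)] .
\end{equation}
This includes all contact and exchange diagrams, for any sound speed and any
couplings. We then use it to bound the exponent of large fluctuations.

Several ideas are borrowed from other problems. The tree-level cumulants of
gravitational clustering are generated by one spherical solution
\cite{Bernardeau}. Scaling dimensions at large charge follow from a stationary
solution on a cylinder \cite{Badel}. The ansatz that we use, linear in a Killing
coordinate, is familiar from the accretion of $k$-essence \cite{Babichev}.

In section II we write the tree-level in-in problem as a boundary value problem,
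and in section III we find an exact family of solutions. Section IV proves that
this family determines the $n$-point functions. Section V evaluates the
coefficients and compares them with the known bispectrum. Section VI treats large
fluctuations, and section VII concludes. Two appendices contain the elliptic
estimates and the proof of stability.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schr\"odinger Picture In The Inflationary Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work in the decoupling limit \cite{Cheung}. The slow variation parameters are
sent to zero while the derivative couplings and
\begin{equation}\label{sigma}
\sigma=\frac{8\pi^2M_{pl}^2\,\epsilon}{H^2}=\frac12\,\frac{dS_{dS}}{dN},
\qquad S_{dS}=\frac{8\pi^2M_{pl}^2}{H^2},
\end{equation}
are held fixed. In units $H=1$ the metric is then
$ds^2=(-d\eta^2+d\bx^2)/\eta^2$. We parametrize the inflaton by a field $\phi$
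which equals $t=-\ln(-\eta)$ on the background. The general single field action
becomes
\begin{equation}\label{action}
S=\frac{\sigma}{8\pi^2}\int d^4x\sqrt{-g}\,\big[F(X)+6\phi\big],
\qquad X=-g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi .
\end{equation}
The linear term is the slope of the potential which sustains $\phi=t$. The
function $w=F'$ is $P_{,X}$ divided by its background value, so $w(1)=1$. With
$w_k=w^{(k)}(1)$, the usual parameters \cite{CHKS,CHHSW} are
\begin{equation}\label{params}
\xi\equiv\frac1{c_s^2}-1=2w_1,\qquad
\hat\lambda\equiv\frac\lambda\Sigma=c_s^2\Big(w_1+\frac23w_2\Big),\qquad
\hat\mu\equiv\frac\mu\Sigma=c_s^2\Big(\frac12w_1+2w_2+\frac23w_3\Big).
\end{equation}
Until section VI we assume only that $F$ is analytic near $X=1$ and that
$c_s^2>0$.

Put $\phi=t-u$. The late time value of $u$ is $\zeta$. At tree level the
functional Schr\"odinger equation is the Hamilton--Jacobi equation. Its solution
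is $\Psi=e^{iS}$, with $S$ evaluated on the classical solution which obeys the
Bunch--Davies condition. Writing $|\Psi|^2=e^{-\Gamma[\zeta]}$, we have
\begin{equation}\label{HJ}
\frac{\delta\Gamma}{\delta\zeta}=2\lim_{\eta\to0}\operatorname{Im}\Pi,
\qquad
\Pi=\frac{\sigma}{4\pi^2}\,\frac{w(X)\,(1+\eta\,\partial_\eta u)}{\eta^3},
\end{equation}
where $\Pi$ is the momentum conjugate to $u$.

Consider an observable $Z=\int d^3x\,J\zeta$ with $\int d^3x\,J=0$. Its in-in
generating function is $\langle e^{pZ}\rangle\propto\int D\zeta\,e^{-\Gamma+pZ}$.
The tree diagrams are generated by the saddle point $\zeta_p$ of this integral:
\begin{equation}\label{saddle}
\frac{\delta\Gamma}{\delta\zeta}[\zeta_p]=pJ,
\qquad
\sum_{n\ge1}\frac{p^n}{n!}\langle Z^{n+1}\rangle_c=\int d^3x\,J\,\zeta_p .
\end{equation}
Both equations are understood as power series in $p$.

At each order the time contour can be rotated to $\eta=iz$ with $z>0$
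\cite{Maldacena,HS}. The Bunch--Davies modes decay there, and real $\zeta$ gives
real $u$. Let $\varphi=\ln z+u$. Then $X=z^2|\partial\varphi|^2$, where
$\partial=(\partial_z,\nabla)$ is the flat gradient of the half-space, and the
field equation is
\begin{equation}\label{eom}
\dv j=0,\qquad
j_z=\frac{w\,(1+z\partial_zu)-1}{z^3},\qquad j_i=\frac{w\,\partial_iu}{z^2}.
\end{equation}

The current $j$ is singular at $z=0$, and it is convenient to trade it for a
regular one. Introduce
\begin{equation}
v=\frac{\partial_zu}{z},\qquad W=\frac{w(X)-1}{z^2},\qquad
m=W(1+z^2v)-\xi v,\qquad \mathbf b=W\,\nabla u .
\end{equation}
Since $X-1=z^2(2v+z^2v^2+|\nabla u|^2)$, both $m$ and $\mathbf b$ are power series
in $z^2$, $v$ and $\nabla u$ which begin at second order in the field. In these
variables $j_z=(c_s^{-2}v+m)/z$ and $j_i=z^{-2}\partial_iu+b_i$. With
$D=(c_s^{-2}\partial_z,\nabla)$ and $\Delta=\dv D$, equation (\ref{eom}) reads
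\begin{equation}\label{ueq}
\Delta u=2c_s^{-2}v+g,\qquad g=m-z\partial_zm-z^2\,\nabla\cdot\mathbf b .
\end{equation}
Now define
\begin{equation}\label{K}
\K=\Big(\partial_z(zj_z),\ \frac1z\partial_z(z^2j_i)\Big)=Dv+\N,
\qquad
\N=\big(\partial_zm,\ (2+z\partial_z)\mathbf b\big).
\end{equation}
Direct differentiation gives
\begin{equation}\label{gz}
\partial_zg=-z\dv\N ,
\end{equation}
so the $z$ derivative of (\ref{ueq}) is $z\dv\K=0$. The current $\K$ is conserved
and contains no negative power of $z$.

The momentum in (\ref{HJ}) is $\Pi=(\sigma/4\pi^2)(\eta^{-3}+ij_z)$. Near the
boundary $j_z=M(\bx)/z+\K_z(0,\bx)+O(z)$ with real coefficients. On returning to
real $\eta$, only the second term contributes to $\operatorname{Im}\Pi$ in the
limit. Hence
\begin{equation}\label{dGamma}
\frac{\delta\Gamma}{\delta\zeta}=\frac{\sigma}{2\pi^2}\,\K_z\big|_{z=0}.
\end{equation}
For the free mode $u=\zeta_k(1+c_skz)e^{-c_skz}$ one has
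$\K_z|_{z=0}=c_sk^3\zeta_k$. This gives the familiar amplitude of the power
spectrum, $\Pz=1/(\sigma c_s)$.

The sum of all tree diagrams is therefore found by solving (\ref{eom}) with
\begin{equation}\label{bc}
\K_z\big|_{z=0}=\frac{2\pi^2}{\sigma}\,pJ .
\end{equation}
We require $u$ and $v$ to be smooth up to $z=0$, and $\partial u$ and $v$ to vanish
at infinity. The decay excludes the modes $e^{+c_skz}$ and so imposes the
Bunch--Davies condition. Each order in $p$ is then unique up to a constant, which
drops out of $Z$. Indeed, the difference of two solutions has $\Delta v=0$ and
$\partial_zv|_{z=0}=0$, so $v=0$ by reflection and Liouville's theorem. The same
argument applied to (\ref{ueq}) gives $\partial u=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scale Invariant Saddle Point}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first solve the problem for a point source. Let
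\begin{equation}
r=|\bx|,\qquad R=\sqrt{r^2+z^2},\qquad s=\ln R,\qquad \rho=\frac rz,\qquad
\tau=\frac{z^2}{R^2}=\frac1{1+\rho^2}.
\end{equation}
Equation (\ref{eom}) is the same as $\nabla_a(w\nabla^a\varphi)=-3$ in the
hyperbolic metric
\begin{equation}\label{metric}
\frac{dz^2+d\bx^2}{z^2}=\frac{ds^2}{\tau}+\tau\,d\rho^2+\rho^2d\hat n^2 .
\end{equation}
The equation is invariant under shifts of $s$ and of $\varphi$, so we can take
$\varphi$ to be $qs$ plus a function of $\rho$. This gives
$\partial_\rho(\rho^2w\,\partial_\rho\varphi/\tau)=-3\rho^2$. Regularity on the
axis $\rho=0$ fixes the integration constant, and
\begin{equation}\label{first}
\partial_s\varphi=q,\qquad \partial_\rho\varphi=-\frac{\rho\,\tau}{w}.
\end{equation}
Inserting this into $X=\tau q^2+(\partial_\rho\varphi)^2/\tau$ reduces the
nonlinear field equation to
\begin{equation}\label{alg}
X=\tau q^2+\frac{1-\tau}{w(X)^2}.
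\end{equation}

The background is $q=1$, $X=1$. There the derivative of $X-(1-\tau)w^{-2}$ with
respect to $X$ is $\tau+(1-\tau)c_s^{-2}>0$. For $q$ near $1$, the implicit
function theorem therefore gives a solution $X(\tau,q)$ which is analytic on all
of $0\le\tau\le1$. It has $X=1$ at $\tau=0$ and $X=q^2$ at $\tau=1$. Since
$\ln z=s+\frac12\ln\tau$, the perturbation is
\begin{equation}\label{ustar}
u^*=-\alpha\ln R+\psi(\tau),\qquad \alpha=1-q,\qquad
\psi(\tau)=-\frac12\int_0^\tau\frac{d\tau'}{\tau'}\Big(1-\frac1w\Big).
\end{equation}
We mark all quantities of this solution with a star. Its boundary value
$\zeta=-\alpha\ln r$ grows by $\alpha$ for each e-fold towards the origin.

The function $\psi$ is analytic on $[0,1]$, so $u^*$ is smooth and even in $z$ away
from $R=0$. It follows that $\K^*_z=0$ on the boundary away from the origin. The
source is thus concentrated at the origin, and its strength is the flux of $\K^*$
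through any hemisphere around that point.

Because $\K^*$ is conserved and homogeneous of degree $-3$, we may compute this
flux through the cylinder $r=1$ instead. By (\ref{first}),
$w\,r\partial_ru^*=(1-\tau)(qw-1)$, which equals $q-1+O(z^2)$ near $z=0$. We
integrate by parts and then use $\rho=1/z$:
\begin{align}
\text{flux}&=4\pi\int_0^\infty\frac{dz}{z}\,\partial_z\big(w\,\partial_ru^*\big)
=4\pi\int_0^\infty d\rho\,\big[(1-\tau)(qw-1)+1-q\big]\nonumber\\
&=2\pi^2\,[1-Q(q)] .\label{flux}
\end{align}
Here we used $\int_0^\infty\tau\,d\rho=\pi/2$ and defined
\begin{equation}\label{Q}
Q(q)=\frac{2q}{\pi}\int_0^\infty d\rho\,\big[1-(1-\tau)\,w\big]
=q\left[1-\frac2\pi\int_0^\infty\frac{\rho^2d\rho}{1+\rho^2}\,(w-1)\right].
\end{equation}
The integrals converge uniformly because $w-1=O(\tau)$, so $Q$ is analytic near
$q=1$. Equation (\ref{alg}) can be written as $\rho^2=(q^2-X)/(X-w^{-2})$, and one
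more integration by parts turns (\ref{Q}) into (\ref{Qintro}).

Comparing (\ref{flux}) with (\ref{bc}), we assign to this solution the value
\begin{equation}\label{pq}
p=\sigma\,[1-Q(1-\alpha)] .
\end{equation}
Clearly $Q(1)=1$, and we will find $Q'(1)=c_s$ in (\ref{Qders}). Hence (\ref{pq})
has an analytic inverse $\alpha(p)=\sum_{n\ge1}\alpha_np^n$ near $p=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{in-in Formalism To All Orders}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A point source is not an admissible $J$, since it is singular and has nonzero
integral. We now show that $u^*$ nevertheless controls well defined correlation
functions. Let $f$ and $\chi$ be smooth window functions of compact support and
unit integral. They need not be spherical. We take
\begin{equation}\label{J}
J=f-\chi_L,\qquad \chi_L(\bx)=L^{-3}\chi(\bx/L),\qquad L\ge4 .
\end{equation}
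Then $Z$ is the smoothed value of $\zeta$, measured from its mean over a region
which is larger by $N=\ln L$ e-folds. We will show that the solution of (\ref{bc})
is close to $u^*$ when $1\ll R\ll L$.

To measure the error, choose a smooth function $\theta(R)$ equal to $1$ for
$R\le1$ and to $0$ for $R\ge2$, and set
\begin{equation}\label{weight}
\theta_L(R)=\theta(R/L)-\theta(R),\qquad
\Omega(R)=(1+R)^{-1/2}+\min\Big\{\frac{1+R}{L},\frac{L}{1+R}\Big\}^{1/2}.
\end{equation}
The weight $\Omega$ is of order one only near $R\sim1$ and $R\sim L$, and
\begin{equation}\label{intweight}
\int_0^\infty\frac{\Omega\,dR}{1+R}\le6 .
\end{equation}
Let $\E_d$ be the class of $L$-dependent smooth functions $e$ on $z\ge0$ such that
\begin{equation}
|\partial^\nu e|\le C_\nu\,(1+R)^{-d-|\nu|}\,\Omega
\end{equation}
for every multi-index $\nu$, with $C_\nu$ independent of $L$. If $h^*$ is
homogeneous of degree $-d$ and smooth away from the origin, we write $h\simeq h^*$
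for $h-\theta_Lh^*\in\E_d$. This relation is preserved by products, by
differentiation and by multiplication with $z$. The reason is that $\Omega$ is
bounded, while $\theta_L^2-\theta_L$ and $\partial\theta_L$ are supported where
$\Omega$ is bounded below.

We need three facts about the operator $\Delta$, which are proved in Appendix A.
\begin{itemize}
\item[(a)] For a vector field $V\in\E_3$ there is $e\in\E_2$ with $\dv(De+V)=0$
and $(De+V)_z|_{z=0}=0$.
\item[(b)] For $h\in\E_2$ there is $e$ with $\Delta e=h$, $\partial_ze|_{z=0}=0$
and $\partial e\in\E_1$.
\item[(c)] Let $\varrho$ in the bulk and $\varrho_0$ on the boundary be fixed
smooth functions of compact support, with $\int\varrho+\int\varrho_0=0$. Then
there is $e$ with $\Delta e=\varrho$, $(De)_z|_{z=0}=\varrho_0$ and
$|\partial^\nu e|\le C_\nu(1+R)^{-3-|\nu|}$.
\end{itemize}

From now on a subscript $n$ on a field denotes its coefficient of $p^n$. The
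starred fields are expanded using $\alpha=\alpha(p)$. By (\ref{flux}) and
(\ref{pq}), the flux of $\K_n^*$ is $\Phi_n=(2\pi^2/\sigma)\delta_{n1}$, and the
boundary condition (\ref{bc}) is $\K_{n,z}=\Phi_nJ$. Define the truncated profile
\begin{equation}\label{U}
U_n=\alpha_n\int_R^\infty\theta_L(R')\,\frac{dR'}{R'}+\theta_L\,\psi_n(\tau).
\end{equation}
It is smooth and even in $z$, and $\partial U_n\simeq\partial u_n^*$. We prove by
induction that the solution of (\ref{eom}) and (\ref{bc}) exists at every order and
obeys
\begin{equation}\label{claim}
v_n\simeq v_n^*,\qquad \partial(u_n-U_n)\in\E_1 .
\end{equation}
Suppose this holds below order $n$. The quantities $\N_n$ and $g_n$ are
polynomials in $z$, in the lower order $v_k$ and $\nabla u_k$, and in their
derivatives. Therefore $\N_n\simeq\N_n^*$ with $d=3$ and $g_n\simeq g_n^*$ with
$d=2$. Both vanish for $n=1$, which starts the induction.

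First we construct $v_n$. Writing $v_n=\theta_Lv_n^*+e$ gives
\begin{equation}
\K_n=\theta_L\K_n^*+De+V,\qquad
V=v_n^*\,D\theta_L+\N_n-\theta_L\N_n^*\in\E_3 .
\end{equation}
Conservation of $\K_n$ and the boundary condition become
\begin{equation}\label{eeq}
\dv(De+V)=-\partial\theta_L\cdot\K_n^*,\qquad
(De+V)_z\big|_{z=0}=\Phi_n(f-\chi_L).
\end{equation}
The bulk source is supported in two shells. On $1\le R\le2$ it equals $\theta'(R)$
times the radial component of $\K_n^*$, so its integral is
$\Phi_n\int\theta'dR=-\Phi_n$. This cancels the integral of the boundary source
$\Phi_nf$, and it is here that the relation (\ref{pq}) is needed. By (c), this pair
of sources has a potential $e_{in}\in\E_2$.

In the same way, the charge of the shell $L\le R\le2L$ cancels that of
$-\Phi_n\chi_L$. This second pair is a dilation of a pair independent of $L$. Its
potential is $e_{out}=L^{-2}\tilde e(z/L,\bx/L)$ with $\tilde e$ given by (c), and
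\begin{equation}
|\partial^\nu e_{out}|\le C_\nu L^{-2-|\nu|}(1+R/L)^{-3-|\nu|}
\end{equation}
shows that $e_{out}\in\E_2$. Adding $e_{in}$, $e_{out}$ and the function given by
(a) solves (\ref{eeq}) with $e\in\E_2$. Thus $v_n\simeq v_n^*$.

Next we construct $u_n$. Since $u^*$ solves (\ref{ueq}), we have
$\Delta U_n\simeq2c_s^{-2}v_n^*+g_n^*$, and hence
\begin{equation}
2c_s^{-2}v_n+g_n-\Delta U_n\in\E_2 .
\end{equation}
By (b) there is $u_n$ with $\Delta u_n=2c_s^{-2}v_n+g_n$, $\partial_zu_n|_{z=0}=0$
and $\partial(u_n-U_n)\in\E_1$.

It remains to check that $\partial_zu_n=zv_n$. From (\ref{gz}) and
$\Delta v_n=-\dv\N_n$,
\begin{equation}
\Delta(\partial_zu_n-zv_n)=\partial_zg_n-z\,\Delta v_n=0 .
\end{equation}
The function $\partial_zu_n-zv_n$ vanishes at $z=0$ and at infinity, so it is zero
by the maximum principle. This completes the proof of (\ref{claim}).

We can now evaluate (\ref{saddle}). Integrating (\ref{claim}) along rays and using
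(\ref{intweight}), we see that $u_n-U_n$ differs from its value at the origin by an
amount bounded uniformly in $L$. Since $\int J=0$ and $\int|J|$ is bounded, it
contributes $O(1)$ to $\int J\zeta_p$. On the boundary $\psi_n=0$. There
$U_n=\alpha_n\ln L+O(1)$ on the support of $f$, and
$|U_n|\le|\alpha_n|\max\{0,\ln(2L/r)\}$ everywhere, which gives
$\int\chi_LU_n=O(1)$. We conclude that
$\langle Z^{n+1}\rangle_c=n!\,\alpha_n\ln L+O(1)$.

The coefficient does not depend on $f$. The polarization identity then extends the
result to $n$ different windows $f_1,\dots,f_n$, placed at arbitrary fixed
positions. With $Z_i=\int(f_i-\chi_L)\zeta$, we have proved that for every $n\ge2$
the sum of all tree diagrams is
\begin{equation}\label{result}
\boxed{\;
\begin{aligned}
\langle Z_1\cdots Z_n\rangle_c&=\kappa_n\ln L+O(1)\qquad(L\to\infty),\\
\kappa_n&=\frac1{\sigma^{n-1}}\,\frac{d^{\,n-2}}{d\alpha^{n-2}}
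\left[\frac{\alpha}{1-Q(1-\alpha)}\right]^{n-1}\bigg|_{\alpha=0}.
\end{aligned}\;}
\end{equation}
The second line is $\kappa_n=(n-1)!\,\alpha_{n-1}$, evaluated by Lagrange inversion
of (\ref{pq}), and it is equivalent to (\ref{main}). The bounded remainder depends
on $n$ and on the windows. Since $\alpha(p)$ is analytic, the series
\begin{equation}\label{Lambda}
\Lambda(p)=\sum_{n\ge2}\kappa_n\frac{p^n}{n!},\qquad \Lambda'(p)=\alpha(p),
\end{equation}
has a nonzero radius of convergence.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application for the three and four-point functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The integral in $Q$ can be done at every order. Put $x=X-1$. Equation (\ref{alg})
becomes
\begin{equation}
q^2-1=x\,[1+\rho^2\beta(x)^2],\qquad
\beta(x)^2=\frac{1+x-w(1+x)^{-2}}{x},\qquad \beta(0)=\frac1{c_s}.
\end{equation}
Let $[x^k]$ denote the coefficient of $x^k$. By Lagrange inversion, the coefficient
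of $(q^2-1)^n$ in $w-1$ is
\begin{equation}
\frac1n[x^{n-1}]\,\frac{w'(1+x)}{(1+\rho^2\beta^2)^n}
=\frac1n[x^{n-1}t^{n-1}]\,\frac{w'(1+x)}{1-t+\rho^2\beta^2}.
\end{equation}
The $\rho$ integral in (\ref{Q}) is now elementary, and we find
\begin{equation}\label{Gn}
Q(q)=q\Big[1-\sum_{n\ge1}G_n\,(q^2-1)^n\Big],\qquad
G_n=\frac1n[x^{n-1}t^{n-1}]\,\frac{w'(1+x)}{\beta\,(\beta+\sqrt{1-t})}.
\end{equation}
Together with (\ref{result}), this gives each $\kappa_n$ by finitely many
differentiations. In particular, $\kappa_n/\Pz^{\,n-1}$ is rational in $c_s$ and
polynomial in $w_2,\dots,w_{n-1}$, with rational coefficients.

For the first three orders we need
\begin{equation}
\beta^2=c_s^{-2}+(w_2-3w_1^2)\,x+\big(\tfrac13w_3-3w_1w_2+4w_1^3\big)x^2+\dots
\end{equation}
and
\begin{equation}
\frac1{\beta(\beta+\sqrt{1-t})}=\frac1{\beta(\beta+1)}
+\frac{t}{2\beta(\beta+1)^2}+\frac{(\beta+3)\,t^2}{8\beta(\beta+1)^3}+\dots
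\end{equation}
These give
\begin{align}
G_1&=\frac{1-c_s}{2},\qquad
G_2=\frac{c_s^3w_2}{16}+\frac{3(1-c_s)^3(3+c_s)}{64\,c_s},\nonumber\\
G_3&=\frac{c_s^3w_3}{96}-\frac{3c_s^5}{128}(w_2-3w_1^2)^2
+\frac{5(1-c_s)^4(1+4c_s+c_s^2)}{256\,c_s^3}.
\end{align}
In terms of the parameters (\ref{params}), the derivatives of $Q$ at $q=1$ are
\begin{align}
Q'&=1-2G_1=c_s,\qquad
Q''=-6G_1-8G_2=-\frac38\,c_s\,(3\xi+2\hat\lambda),\label{Qders}\\
Q'''&=-6G_1-48G_2-48G_3
=c_s\Big[\frac{81}{128}(\xi-2\hat\lambda)^2
-\frac3{16}\big(5\xi^2+\xi+12\hat\lambda+4\hat\mu\big)\Big].\nonumber
\end{align}
Equation (\ref{result}) gives $\kappa_2=\Pz$, $\kappa_3=\Pz^2\,Q''/c_s$ and
$\kappa_4=\Pz^3\,[3(Q''/c_s)^2-Q'''/c_s]$. Explicitly,
\begin{align}
\kappa_3&=-\frac38\,\Pz^2\,\big(3\xi+2\hat\lambda\big),\label{k3}\\
\kappa_4&=\frac3{128}\,\Pz^3\,\big(175\xi^2+324\xi\hat\lambda-36\hat\lambda^2
+8\xi+96\hat\lambda+32\hat\mu\big).\label{k4}
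\end{align}
For DBI inflation \cite{DBI} one has $w=[1-\xi(X-1)]^{-1/2}$, so that
$\hat\lambda=\xi/2$ and $\hat\mu=\xi(1+5\xi)/4$. Then $\kappa_3=-\frac32\xi\Pz^2$
and $\kappa_4=\frac38\xi(23\xi+4)\Pz^3$.

Formula (\ref{k3}) can be compared with momentum space calculations. For $w_2=0$
we have $2\hat\lambda=1-c_s^2$, and
\begin{equation}
\kappa_3=\frac18\,\Pz^2\,\Big(1-\frac1{c_s^2}\Big)(9+3c_s^2).
\end{equation}
This is equation (2.18) of \cite{CGP1} at $c_3=0$, where
$\Delta_\zeta=2\pi^2\Pz$. The remaining dependence can be checked directly. At fixed
$c_s$, the term of the bispectrum \cite{CHKS,RF} which contains $\lambda$ is
\begin{equation}
B_\lambda=-\frac{48\pi^4\,\Pz^2\,\hat\lambda}{k_1k_2k_3\,k_t^3},
\qquad k_t=k_1+k_2+k_3 .
\end{equation}
Its contribution to $\langle\zeta^3\rangle$ is
$(8\pi^4)^{-1}\int k_1k_2k_3B_\lambda\,dk_1dk_2dk_3$. Over the region allowed by the
triangle inequalities, $\int dk_1dk_2dk_3/k_t^3=\frac18\int dk_t/k_t$. The
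coefficient of the logarithm is therefore $-\frac34\hat\lambda\Pz^2$, as in
(\ref{k3}).\footnote{Applied to equation (2.15) of \cite{CGP1}, the same integral
gives $4c_3/c_s^2$ where their equation (2.18) has $c_3/c_s^2$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application for large fluctuations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Legendre transform of (\ref{Lambda}) is
\begin{equation}\label{I}
I(\alpha)=p\alpha-\Lambda(p)=\sigma\int_{1-\alpha}^1dq\,[1-Q(q)] .
\end{equation}
In the saddle point approximation a fluctuation $Z=\alpha N$ has weight
$e^{-NI(\alpha)}$. Since $\phi=t-\zeta$, the inflaton advances during this
fluctuation at a fraction $q=1-\alpha$ of its classical rate. It stands still for
$\alpha=1$, which is the case relevant to eternal inflation \cite{Phase,CGP1}.

The solution (\ref{alg}) takes all values of $X$ between $q^2$ and $1$. A few
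Taylor coefficients of $F$ therefore cannot determine $I(1)$, in agreement with
\cite{CGP1,CGP2}. A mild global assumption is enough to bound it, however. Suppose
that $F$ is analytic on $[0,1]$ and that
\begin{equation}\label{sub}
w>0,\qquad w'\ge0\qquad\text{for }0\le X\le1 .
\end{equation}
The sound speed at a general $X$ is given by $w/(w+2Xw')$ under a square root. So
(\ref{sub}) says that the theory obeys the null energy condition, and is stable and
not superluminal, when the inflaton is slowed down. It implies $w\le1$ on $[0,1]$.

Fix $|q|\le1$ and consider the function $X-\tau q^2-(1-\tau)w^{-2}$. It is
nonpositive at $X=q^2$ and nonnegative at $X=1$, and its derivative is
\begin{equation}
A=1+2(1-\tau)\,\frac{w'}{w^3}\ge1 .
\end{equation}
Hence (\ref{alg}) has a unique root in $[q^2,1]$, which is analytic in $\tau$ and
$q$, with $\partial_qX=2\tau q/A$. Differentiating (\ref{Q}) and using $w\le1$ and
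$q^2\le1$, we get
\begin{equation}
Q'(q)=\frac2\pi\int_0^\infty d\rho\,
\Big[1-(1-\tau)w-\tau q^2w^3\Big(1-\frac1A\Big)\Big]
\ge\frac2\pi\int_0^\infty d\rho\,\frac{\tau}{A}>0 .
\end{equation}
Also $Q$ is odd, because (\ref{alg}) contains only $q^2$. Thus $Q$ increases from
$-1$ to $1$ on $[-1,1]$. The sum of tree diagrams $\Lambda(p)$ continues
analytically to the whole interval $0\le p\le2\sigma$, and $I$ is strictly convex
on $0\le\alpha\le2$. Each of these values corresponds to an exact real solution
(\ref{ustar}). In Appendix B we prove that it is stable against all small changes
of the profile $\zeta$, including those which are not spherical.

Since $Q$ is odd, (\ref{I}) and (\ref{sigma}) give
\begin{equation}\label{GC}
I(1+q)-I(1-q)=2\sigma q=q\,\frac{dS_{dS}}{dN},\qquad |q|\le1 .
\end{equation}
The exponents for climbing and for descending the potential at the same rate differ
by exactly the change of de Sitter entropy. This has the form of the
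Gallavotti--Cohen relation \cite{GC}, and it is consistent with the Hawking--Moss
behavior discussed for noncanonical fields in \cite{TW}. It holds even though the
interactions of these models violate the KMS condition along a worldline
\cite{Thermal}.

We now bound $I$ itself. Since $X\le1$, equation (\ref{alg}) gives
$(1-\tau)w^{-2}\le1-\tau q^2$, that is
\begin{equation}\label{wbound}
\frac{\rho}{\sqrt{\rho^2+1-q^2}}\le w\le1 .
\end{equation}
We insert these into the first form of (\ref{Q}). For the lower bound on $w$, the
substitution $y=\sqrt{\rho^2+1-q^2}$ turns $(1-\tau)w\,d\rho$ into
$[1-(y^2+q^2)^{-1}]\,dy$. For $0\le q\le1$ the result is
\begin{equation}
q\le Q(q)\le\frac2\pi\Big(q\sqrt{1-q^2}+\arcsin q\Big).
\end{equation}
One more integration gives, for $0\le\alpha\le1$ and $q=1-\alpha$,
\begin{equation}\label{Ibound}
\frac{2\sigma}{\pi}\Big[\sqrt{1-q^2}-q\arccos q-\frac13(1-q^2)^{3/2}\Big]
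\le I(\alpha)\le\frac{\sigma\alpha^2}{2}.
\end{equation}
In particular, every model which obeys (\ref{sub}) satisfies
\begin{equation}\label{entropy}
\boxed{\;\frac{2}{3\pi}\,\frac{dS_{dS}}{dN}\le I(1)\le\frac14\,\frac{dS_{dS}}{dN}\;}
\end{equation}

Both sides of (\ref{Ibound}) are sharp. The canonical field, $w=1$, attains the
upper bound. For DBI inflation equation (\ref{alg}) is linear in $X$, and its
solution has
\begin{equation}
w^2=\frac{1-(1-c_s^2)\,\tau}{1-(1-c_s^2)\,\tau q^2}.
\end{equation}
As $c_s\to0$, $w$ tends to the left side of (\ref{wbound}). By dominated
convergence $I/\sigma$ then tends to its lower bound.

The two constants in (\ref{entropy}) are about $0.212$ and $0.25$, so the entropy
fixes $I(1)$ almost completely. The Gaussian approximation gives instead
$1/(2\Pz)=\frac14c_s\,dS_{dS}/dN$, which is too small by a factor of order $c_s$.
Keeping also the first correction gives $1/(2\kappa_2)-\kappa_3/(6\kappa_2^3)$. It
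was observed in \cite{CGP1} that this truncation can fall below $3$, the threshold
for eternal inflation, for couplings allowed by the data. Those authors read this
as a breakdown of the expansion. The resummed exponent confirms their reading for
all models obeying (\ref{sub}), since at $\Pz\simeq2.1\times10^{-9}$
\begin{equation}
I(1)\ge\frac{4}{3\pi\,c_s\Pz}>2\times10^{8}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the Schr\"odinger picture, the tree-level in-in expansion of general single
field inflation is one boundary value problem. At long distance this problem
reduces to equation (\ref{alg}), which contains no derivatives. We used it to find
the logarithmic growth of every connected $n$-point function, equation
(\ref{result}), and with it all tree-level Kramers--Moyal coefficients. For
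subluminal models we continued their sum to large fluctuations and obtained the
relation (\ref{GC}) and the sharp bounds (\ref{Ibound}) and (\ref{entropy}).

These results hold in the decoupling limit and at tree level, which is the leading
order for large $\sigma$ at fixed $F$. They determine the coefficient of the
logarithm at each multiplicity, and not the full dependence on the momenta. The
statements about the function $I$ are proved. Reading $e^{-NI}$ as the actual
probability at finite $\alpha$ requires, in addition, that our saddle point
dominates the functional integral. We have shown that it is continuously connected
to perturbation theory and locally stable, but we have not excluded distant saddle
points.

A natural next step is the one-loop correction to $\Lambda(p)$. The fluctuation
operator needed for it separates into the ordinary differential equations of
Appendix B.

\appendix

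%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Green Function Integrals}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove (a), (b) and (c) of section IV. Write $y=(z,\bx)$. After a rescaling
of $z$, $\Delta$ is the flat Laplacian in four dimensions. The method of images
gives a Neumann Green function $G$ of $-\Delta$ on the half-space, with
$|\partial^\nu G(y,y')|\le C_\nu|y-y'|^{-2-|\nu|}$.

Put $T=1+R$ and $T'=1+R'$. From (\ref{weight}),
\begin{equation}\label{slow}
\Omega(R')\le\Omega(R)\,\max\{T/T',\,T'/T\}^{1/2}.
\end{equation}
We claim that for $d=2$ and $d=3$, uniformly in $L$,
\begin{equation}\label{conv}
\int d^4y'\,\frac{T'^{-d}\,\Omega(R')}{|y-y'|^3}\le C\,T^{1-d}\,\Omega(R).
\end{equation}
To see this, split the integral into three regions.
\begin{itemize}
\item For $T'<T/2$ we have $|y-y'|\ge T/2$. By (\ref{slow}) the contribution is at
most $C\,\Omega(R)\,T^{-5/2}\int_0^TT'^{\,5/2-d}\,dT'$.
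\item For $T/2\le T'\le2T$ the contribution is at most
$C\,\Omega(R)\,T^{-d}\int_{|y-y'|\le3T}|y-y'|^{-3}d^4y'$.
\item For $T'>2T$ we have $|y-y'|\ge T'/2$. The contribution is at most
$C\,\Omega(R)\,T^{-1/2}\int_T^\infty T'^{\,1/2-d}\,dT'$.
\end{itemize}
All three integrals converge for $3/2<d<7/2$, and each gives the right side of
(\ref{conv}).

For (a), take $e(y)=-\int\partial'G(y,y')\cdot V(y')\,d^4y'$. It solves the equation
and the boundary condition in the weak sense, and (\ref{conv}) with $d=3$ gives
$|e|\le CT^{-2}\Omega$.

For (b), take $e(y)=-\int[G(y,y')-G(0,y')]\,h(y')\,d^4y'$. The subtraction makes the
integral converge, and (\ref{conv}) with $d=2$ gives $|\partial e|\le CT^{-1}\Omega$.

In both cases the higher derivatives follow from the interior and boundary Schauder
estimates for the Neumann problem \cite{GT}. These bound each derivative of the
solution, on a ball or half-ball, by the supremum of the solution and of finitely
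many derivatives of the data on a larger one. We apply them on the ball of radius
$T/4$ around $y$, rescaled to unit size. By (\ref{slow}), $\Omega$ changes only by a
bounded factor on this ball. In case (b) we apply them to $e-e(y)$. This gives
$e\in\E_2$ in case (a) and $\partial e\in\E_1$ in case (b).

For (c), take $e=-\int G\varrho\,d^4y'-\int G\varrho_0\,d^3x'$, which is smooth up to
the boundary because the data are smooth. The total charge is zero, so outside the
support of the data we can replace $G(y,y')$ by $G(y,y')-G(y,0)$. This difference
is $O(R^{-3})$, and each derivative gives one more power of $1/R$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some Notes About Stability}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We assume (\ref{sub}) and $|q|\le1$, and compute the second variation of $\Gamma$ at
$\zeta=-\alpha\ln r$. At finite amplitude $\Gamma$ is defined, as in
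\cite{Celoria}, by the solution on the contour $\eta=iz$, so that (\ref{dGamma})
applies. In the metric (\ref{metric}), a small perturbation obeys
\begin{equation}
\nabla_a\big(\mathcal A^{ab}\nabla_b\,\delta u\big)=0,\qquad
\mathcal A^{ab}=w\,g^{ab}+2w'\,\nabla^a\varphi\,\nabla^b\varphi ,
\end{equation}
and $\mathcal A$ is positive definite. By (\ref{first}), $\nabla^s\varphi=q\tau$ and
$\nabla^\rho\varphi=-\rho/w$. We separate variables as
$\delta u=e^{i\omega s}\,Y_{\ell m}(\hat n)\,h(\rho)$, with real $\omega$ and with $h$
regular on the axis, where $h\propto\rho^\ell$.

For any radial function $h$, define the nonnegative quadratic form
\begin{equation}
B[h]=\int_0^{\rho_0}\rho^2d\rho\int d\hat n\;
\mathcal A^{ab}\,\nabla_a\overline{\delta u}\,\nabla_b\,\delta u .
\end{equation}
For a solution it reduces to the boundary term
$\rho^2\,\bar h\,(\mathcal A^{\rho\rho}h'+i\omega\mathcal A^{\rho s}h)$ at $\rho_0$.

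At large $\rho$, the functions $w$, $\rho^{-2}\mathcal A^{\rho\rho}$,
$\rho\mathcal A^{\rho s}$ and $\rho^2\mathcal A^{ss}$ are power series in $\rho^{-2}$,
and $\rho^{-2}\mathcal A^{\rho\rho}\to c_s^{-2}$. The radial equation therefore has
solutions which behave as $\rho^0$ and $\rho^{-3}$, each multiplied by a series in
$\rho^{-2}$. A regular solution which is $O(\rho^{-3})$ would have $B\to0$ and would
vanish identically. We can thus normalize
\begin{equation}\label{Bh}
h=1+\frac{h_2}{\rho^2}+\frac{h_3}{\rho^3}+\dots,\qquad
B[h]=\text{const}\cdot\rho_0-\frac{3h_3}{c_s^2}+O(\rho_0^{-1}).
\end{equation}
Since $B$ is real, so is $h_3$. The value $\K_z|_{z=0}$ is $3/c_s^2$ times the
coefficient of $z^3$ in $u$. By (\ref{dGamma}), the second variation of $\Gamma$ is
then diagonal on the functions $r^{i\omega}Y_{\ell m}$, which are complete for the
measure $d^3x/r^3$. Its eigenvalues are $3\sigma h_3/(2\pi^2c_s^2)$, and we must show
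that $h_3>0$.

We compare $h$ with a function which makes $\delta u$ constant along the flow lines
of $\nabla\varphi$:
\begin{equation}
\tilde h=\exp\Big(-i\omega\int_\rho^\infty\frac{q\,\tau\,w}{\rho'}\,d\rho'\Big).
\end{equation}
For this function the $w'$ term of $\mathcal A$ drops out, and
\begin{align}
B[\tilde h]&=\int_0^{\rho_0}d\rho\,
\Big\{\omega^2\big[(1-\tau)w+\tau q^2w^3\big]+\ell(\ell+1)\,w\Big\}\nonumber\\
&=\big[\omega^2+\ell(\ell+1)\big]\rho_0-\mathcal D+O(\rho_0^{-1}),\label{Bt}
\end{align}
where
\begin{equation}
\mathcal D=\int_0^\infty d\rho\,
\Big\{\omega^2\big[1-(1-\tau)w-\tau q^2w^3\big]+\ell(\ell+1)(1-w)\Big\}.
\end{equation}
Because $w\le1$ and $q^2\le1$, we have $\mathcal D\ge0$.

Now expand $B[\tilde h]$ around the solution $h$. The cross term is a boundary term.
It vanishes at $\rho=0$ because $\tilde h-h$ is bounded, and it is $O(\rho_0^{-1})$ at
$\rho_0$ because $\tilde h-h=O(\rho^{-2})$. The same decay, together with
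$(\tilde h-h)'=O(\rho^{-3})$, shows that $B[\tilde h-h]$ has a finite limit
$B_\infty\ge0$. Hence $B[\tilde h]-B[h]\to B_\infty$, and comparing (\ref{Bh}) with
(\ref{Bt}) gives
\begin{equation}
\frac{3h_3}{c_s^2}=\mathcal D+B_\infty\ge0 .
\end{equation}
Equality requires both $\tilde h=h$ and $\mathcal D=0$. For $\ell\ge1$ this fails,
since $h(0)=0$ while $|\tilde h|=1$. For $\omega q\ne0$ it fails, since $\tilde h$ has
no limit at $\rho=0$. For $q=0$ and $\omega\ne0$ it fails, since
$\mathcal D\ge\omega^2\int\tau\,d\rho>0$. Every eigenvalue is therefore positive except
the one at $\omega=\ell=0$, which is the constant shift of $\zeta$.

\end{document}
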